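\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{nb}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathcal Q}
\newcommand{\N}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\Dh}{\mathcal D_{\mathsf{hs}}}
\newcommand{\Dm}{\mathcal D_{\mathsf{max}}}
\newcommand{\mh}{\mu_{\mathsf{hs}}}
\newcommand{\mm}{\mu_{\mathsf{max}}}
\newcommand{\Dif}{\mathsf D_{\mathsf{hs}}}
\newcommand{\sP}{\mathsf P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Var}{\operatorname{Var}}

\title[Sharp relaxation estimates for hard-sphere scattering]{Sharp estimates of the relaxation rate and of Fick's coefficient for the inelastic linear Boltzmann equation}
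\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the linear Boltzmann equation for particles that collide, elastically or not, with a Maxwellian background. Lods, Mouhot and Toscani bounded the quadratic entropy production and the spectral gap of hard spheres from below by multiples of those of Maxwell molecules. We find the best constants in these two inequalities: they are $\nu_0$ and $\frac43\nu_0$, where $\nu_0$ is the minimal collision frequency. We then locate the gap within a factor $1.3$ for all masses and restitution coefficients, and find its exact asymptotics in the Brownian and Lorentz limits. For elastic collisions of equal masses we show that the slowest mode is isotropic and enclose the gap within $3\%$. Finally, we prove optimal bounds on the diffusion coefficient, whose ratio is $32/(9\pi)$.
\end{abstract}

\maketitle

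\section{Introduction}

Test particles that collide with a host gas in thermal equilibrium, and not with each other, obey the linear Boltzmann equation
\begin{equation}\label{evol}
\partial_tf+v\cdot\nabla_{\mathsf x}f=\Q(f).
\end{equation}
Let $m$ and $m_1$ be the masses of the test and host particles, $\Theta_1$ the host temperature, and $e\in(0,1]$ the restitution coefficient. We use units in which $\Theta_1/m_1=1$ and the host is at rest. The operator $\Q$ then depends only on the collision kernel and on
\[
\kappa=\frac{m_1}{m+m_1}\,\frac{1+e}{2}\in(0,1).
\]
Write $\Dh,\Dm$ for the quadratic entropy productions of hard spheres and of Maxwell molecules, and $\mh,\mm$ for the spectral gaps (see Section~\ref{sec:prel}). Lods, Mouhot and Toscani \cite[Proposition 3.3 and Theorem 3.8]{LMT} proved that
\begin{equation}\label{LMT}
\Dh\ge C^\star\Dm,\qquad \mh\ge C^\star\mm,\qquad \mm=\min\{\kappa,2\kappa(1-\kappa)\},
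\end{equation}
with $C^\star\simeq0.30$. The minimum and the equilibrium mean of the hard-sphere collision frequency are
\[
\nu_0=\sqrt{8/\pi}\simeq1.596,\qquad \bar\nu=\nu_0/\sqrt{1-\kappa}.
\]
Our results are as follows.

\begin{enumerate}[(1)]
\item We find the \emph{best constants} in \eqref{LMT}:
\[
\Dh\ge\nu_0\,\Dm,\qquad \mh\ge\tfrac43\nu_0\,\mm .
\]
The first is optimal for every $\kappa$ (Theorem~\ref{th:comp}). The second is the largest constant valid for all $\kappa$ (Theorem~\ref{th:gap}).

\item We find the \emph{true dependence of the gap on $\kappa$}, which \eqref{LMT} misses by an unbounded factor as $\kappa\to1$:
\[
1.13\le\frac{\mh}{\bar\nu\mm}\le\frac43\quad(\kappa\le\tfrac12),\qquad
0.9\le\frac{\mh}{\bar\nu\mm}\le1.17\quad(\kappa\ge\tfrac12).
\]
The ratio is monotone on $(0,\frac12]$, and its limits at $0$ and $1$ are identified (Theorem~\ref{th:all}). At $\kappa=\frac12$ the gap is an eigenvalue of an explicit Sturm--Liouville problem, and $1.276\le\mh\le1.315$ (Theorem~\ref{th:half}).

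\item We prove \emph{optimal bounds on the diffusivity} $\Dif$ in Fick's law. The quantity $\sqrt{1-\kappa}\,\Dif$ is nondecreasing in $\kappa$, from $3/(4\nu_0)\simeq0.470$ to $\nu_0/3\simeq0.532$ (Theorem~\ref{th:fick}).
\end{enumerate}

The problem in point (1) goes back to Baranger and Mouhot \cite{BM}, who estimated the gap of the linearized operator by comparison with Maxwell molecules. The best later estimate that we know for the linear operator is due to Bisi, Ca\~nizo and Lods \cite{BCL}. For $\kappa=\frac12$ they raised the comparison constant to $\frac12$, which gives $\mh\ge\frac14$. Their comparison holds for all convex entropies, whereas ours concerns the quadratic one. Both \cite{LMT} and \cite{BCL} compare jump kernels pointwise, which cannot give more than $\nu_0/2$ (Remark~\ref{nb:point}). We instead write the relative speed as a superposition of Gaussians. Each Gaussian produces a Maxwell model with another temperature and another $\kappa$. As a consequence, the hard-sphere matrix in the Burnett basis has nonpositive off-diagonal entries, and Schur's test bounds it from below by an explicit diagonal matrix.

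For point (2) there is a long tradition of formal and numerical work. The Fokker--Planck limits for heavy and light particles are described in \cite{AS}. Generating functions for the matrix elements are classical \cite{CC,LS}; a coherent-state treatment of the linearized operator is given in \cite{Ka}. The Ritz method gives accurate upper bounds on eigenvalues \cite{HK,Sh}, but no lower bounds. For equal masses, the reduction of the isotropic problem to a differential equation is due to Wigner and Wilkins \cite{WW}; see also \cite{BoM}. Our contribution is to prove lower bounds of the right size, uniformly in $\kappa$ and for all angular modes. The constant $0.9$ is not claimed to be optimal, and we do not know whether it can be replaced by $1$.

As for point (3), the two limiting values are the classical first Chapman--Enskog approximation and the diffusivity of the Lorentz gas \cite{CC}. Bounding transport coefficients from both sides by variational principles is also an old idea \cite{JSW}. The lower bound is that of \cite[Proposition 4.10]{LMT}, whose upper bound is about $3.3/(1-\kappa)$.

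Section~\ref{sec:prel} sets up the model. Sections~\ref{sec:opt}, \ref{sec:mass} and~\ref{sec:fick} treat points (1), (2) and (3) in turn. Some elementary inequalities are proved in the Appendix. No proof relies on a computer.

\section{Preliminaries}\label{sec:prel}

\subsection{The model}
The host distribution $\M_1$ is the standard Gaussian density on $\R^3$. A collision with a host particle of velocity $w$ changes $v$ into
\[
v^\star=v-2\kappa(q\cdot\omega)\omega,\qquad q=v-w,\quad \omega\in\mathbb S^2 .
\]
The kernel is $B=|q\cdot\omega|$ for hard spheres and $B=|q\cdot\omega|/|q|$ for Maxwell molecules. We recall the following facts from \cite[Section 2]{LMT} and \cite{AL}. The equilibrium $\M$ is the centred Gaussian density with covariance $\frac{\kappa}{1-\kappa}\mathrm{Id}$. The operator $-\Q$ is self-adjoint in $L^2(\M^{-1})$, and its quadratic form at $f=g\M$ is
\[
\mathcal D(g)=\frac1{4\pi}\int B\,[g(v^\star)-g(v)]^2\M(v)\M_1(w)\dd v\dd w\dd\omega .
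\]
The spectral gap is $\mu=\inf\mathcal D(g)/\Var g$, the variance being taken under $\M$. It is the optimal rate of decay of $\|f(t)-\M\|_{L^2(\M^{-1})}$ for space-homogeneous solutions of \eqref{evol} with unit mass.

The hard-sphere collision frequency is $\sigma(v)=\int|v-w|\M_1(w)\dd w\ge\sigma(0)=\nu_0$. The form domain of $\Dh$ is $L^2(\sigma\M)$. Polynomials are dense in it, so lower bounds need only be proved for polynomials. To restore the units, multiply $\nu_0$, $\bar\nu$, $\mh$ and $\Dif$ by $\sqrt{\Theta_1/m_1}$.

\subsection{Gaussian form of the entropy production}
Throughout the paper,
\[
s=\sqrt\kappa,\qquad c=\sqrt{1-\kappa},\qquad \eta=4\kappa(1-\kappa),\qquad y=1-\eta=(2\kappa-1)^2 .
\]
We regard $g$ as a function of the standard Gaussian vector $x=(c/s)v$, and put $r=|x|$. The vectors $a=sx-cw$ and $b=cx+sw$ are independent standard Gaussians, with $x=sa+cb$ and $q=a/c$. A collision fixes $b$ and sends $a$ to $a-2(a\cdot\omega)\omega$. If $\omega$ has density $|a\cdot\omega|/(2\pi|a|)$, the latter vector is uniform on the sphere of radius $|a|$. Let $\Pi$ denote the average over the direction of $a$, and set
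\[
G(a,b)=g(sa+cb),\qquad \widetilde G=G-\Pi G .
\]
Then
\begin{equation}\label{forms}
\Dm(g)=\E\,\widetilde G^2,\qquad \Dh(g)=c^{-1}\cE_\kappa(g),\qquad \cE_\kappa(g):=\E\big[|a|\,\widetilde G^2\big].
\end{equation}
In particular $\Dh(g)\le\E[\sigma g^2]$. We note that $\E|a|=\nu_0$, $\E|a|^3=4\nu_0$ and $\E|a|^{-1}=\sqrt{2/\pi}$.

\subsection{The Burnett basis}
Let $Y_\ell$ run over an orthonormal basis of the real homogeneous harmonic polynomials of degree $\ell$ in Gaussian $L^2$. With $L_n^{(\alpha)}$ the Laguerre polynomials and $(\cdot)_n$ the rising factorial, put
\[
\psi_{n,\ell}=L_n^{(\ell+1/2)}(r^2/2)\,Y_\ell(x),\qquad \beta_{n,\ell}=\E\,\psi_{n,\ell}^2=\frac{(\ell+3/2)_n}{n!}.
\]
These functions form an orthogonal basis. They satisfy $\N\psi_{n,\ell}=(2n+\ell)\psi_{n,\ell}$, where $\N=-\Delta+x\cdot\nabla$. A \emph{sector of degree $\ell$} is the span of $(\psi_{n,\ell})_{n\ge0}$ for one fixed $Y_\ell$. By rotation invariance, distinct sectors are orthogonal for both forms in \eqref{forms}.

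For $k\in\R^3$ let $e_k(x)=e^{k\cdot x-|k|^2/2}$ and $\widehat g(k)=\E[g\,e_k]$. Then $\widehat\psi_{n,\ell}(k)=(-|k|^2/2)^nY_\ell(k)/n!$.

\section{Optimal estimates of the spectral gap}\label{sec:opt}

\subsection{Eigenvalues for Maxwell molecules}
We first recall the spectrum computed in \cite{LMT} by Bobylev's method \cite{Bo}, in the form we need. We have $\Dm(g)=\E[g(g-\mathcal Kg)]$, where $\mathcal Kg=\E[\Pi G\,|\,x]$ is self-adjoint. Since $e_k(x)=e_{sk}(a)e_{ck}(b)$ and $\E[e_{k'}(a)e_{k''}(b)|x]=e_{sk'+ck''}(x)$, the value $\widehat{\mathcal Kg}(k)$ is the mean of $\widehat g$ over the sphere of centre $(1-\kappa)k$ and radius $\kappa|k|$.

The mean of a polynomial over a sphere of radius $\varrho$ is $\sum_j\varrho^{2j}\Delta^j/(2j+1)!$ applied to it at the centre. Also $\Delta(|k|^{2n}Y_\ell)=4n(n+\ell+\frac12)|k|^{2n-2}Y_\ell$. Hence $\mathcal K\psi_{n,\ell}=p_{n,\ell}\psi_{n,\ell}$, where
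\begin{equation}\label{psum}
p_{n,\ell}=\sum_{j=0}^nC_j\,\kappa^{2j}(1-\kappa)^{2n+\ell-2j},\qquad
C_j=\frac{1}{j!\,(3/2)_j}\prod_{i=0}^{j-1}(n-i)\big(n+\ell+\tfrac12-i\big).
\end{equation}
Thus $\Dm$ is diagonal, with eigenvalues $\lambda_{n,\ell}(\kappa)=1-p_{n,\ell}$. Taking for $Y_\ell$ the zonal harmonic with axis $k$ gives a second formula:
\begin{equation}\label{pint}
p_{n,\ell}=\E\big[(1-\eta U)^nZ_\ell(\kappa,U)\big],\qquad
Z_\ell(\kappa,U)=(1-\eta U)^{\ell/2}\,\mathbf P_\ell\Big(\frac{1-2\kappa U}{\sqrt{1-\eta U}}\Big).
\end{equation}
Here $U$ is uniform on $[0,1]$, $\mathbf P_\ell$ is the Legendre polynomial, and $Z_\ell$ is a polynomial in $(\kappa,U)$. From \eqref{pint}, and by comparing the coefficients in \eqref{psum},
\begin{equation}\label{pbounds}
0\le p_{n,\ell}\le\E(1-\eta U)^{n+\ell/2},\qquad p_{n,\ell+2}\le p_{n+1,\ell}.
\end{equation}
In particular $\mathcal K$ is compact.

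For $0<\rho\le1$ we put $T=(1-\kappa)/(1-\kappa\rho)$ and $\sP_{nj}=\binom njT^j(1-T)^{n-j}$, and define
\begin{equation}\label{lrho}
\lambda_{n,\ell}[\rho]:=\sum_{j=0}^n\sP_{nj}\,\lambda_{j,\ell}(\kappa\rho)=1-\E\big[(1-\eta\rho U)^nZ_\ell(\kappa\rho,U)\big].
\end{equation}
The equality follows from \eqref{pint} and the binomial theorem. The next lemma is the algebraic core of the comparison.

\begin{lemme}\label{lem:mono}
The function $\rho\mapsto\lambda_{n,\ell}[\rho]$ is nondecreasing. In particular $\lambda_{n,\ell}[\rho]\le\lambda_{n,\ell}(\kappa)$.
\end{lemme}

\begin{proof}
Fix $\ell$ and omit it. For any sequence $(f_j)$ we have $T\partial_T\sum_j\sP_{nj}f_j=\sum_j\sP_{nj}\,j(f_j-f_{j-1})$. With $\kappa'=\kappa\rho$ we have $\partial_{\kappa'}T=T/(1-\kappa')$. It therefore suffices to prove that, for all $n$ and $\kappa$,
\[
\delta_n:=n(p_{n-1}-p_n)-(1-\kappa)\,\partial_\kappa p_n\ge0 .
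\]
Put $\theta=\kappa/(1-\kappa)$, $\alpha=n+\ell+\frac12$ and $F_n=\sum_jC_j\theta^{2j}$, so that $p_n=(1+\theta)^{-2n-\ell}F_n$. Then
\[
(1+\theta)^{2n+\ell}\delta_n=n(1+\theta)^2F_{n-1}+(n+\ell)F_n-(1+\theta)F_n' .
\]
By \eqref{psum},
\[
n\alpha F_{n-1}=\sum_j(n-j)(\alpha-j)C_j\theta^{2j}=\sum_jj(j+\tfrac12)C_j\theta^{2j-2}.
\]
Use the second expression for $n\alpha(1+\theta)^2F_{n-1}$. With $i=n+\ell-j\ge0$, the coefficient of $C_j\theta^{2j}$ in $\alpha(1+\theta)^{2n+\ell}\delta_n$ is then
\begin{align*}
&j(j+\tfrac12)(1+\theta^{-1})^2+\alpha(\alpha-\tfrac12)-2j\alpha(1+\theta^{-1})\\
&\qquad=j(j+\tfrac12)\theta^{-2}-2ij\,\theta^{-1}+i(i+\tfrac12)\ \ge\ (j\theta^{-1}-i)^2\ \ge\ 0.\qedhere
\end{align*}
\end{proof}

\subsection{Entropy estimate for hard spheres}
Let $\varpi(\mathrm dt)=(2\sqrt\pi)^{-1}t^{-3/2}\dd t$ on $(0,\infty)$, so that $|q|=\int(1-e^{-t|q|^2})\varpi(\mathrm dt)$. From now on $\rho=1/(1+2t)$. The integral $\int(1-\rho^{j+3/2})\varpi(\mathrm dt)$ is the mean norm of a standard Gaussian vector in $\R^{2j+3}$, hence
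\begin{equation}\label{rule}
\int(1-\rho^{j+3/2})\,\varpi(\mathrm dt)=\nu_0\frac{(j+1)!}{(3/2)_j}.
\end{equation}

\begin{propo}\label{prop:diag}
In each sector, $\Dh(\psi_{j,\ell},\psi_{n,\ell})\le0$ for $j\ne n$. Moreover
\[
\Dh\Big(\sum_ng_n\psi_{n,\ell}\Big)\ge\sum_nd_{n,\ell}\,\beta_{n,\ell}\,g_n^2,\qquad
d_{n,\ell}:=\int\big(\lambda_{n,\ell}(\kappa)-\rho^{3/2}\lambda_{n,\ell}[\rho]\big)\varpi(\mathrm dt),
\]
and $d_{n,\ell}\ge\nu_0\lambda_{n,\ell}(\kappa)$.
\end{propo}

\begin{proof}
Put $\mathcal D_t(g)=\E[e^{-t|a|^2/c^2}\widetilde G^2]$. By \eqref{forms},
\begin{equation}\label{subord}
\Dh=\int(\Dm-\mathcal D_t)\,\varpi(\mathrm dt).
\end{equation}
The Gaussian weight in $\mathcal D_t$ gives $a$ the variance $c^2/(c^2+2t)=\rho T$ and produces a factor $(\rho T)^{3/2}$. Writing $a=\sqrt{\rho T}\,a'$, we have $sa+cb=\sqrt T(\sqrt{\kappa\rho}\,a'+\sqrt{1-\kappa\rho}\,b)$. Thus $\mathcal D_t(g)$ is $(\rho T)^{3/2}$ times the Maxwell form with parameter $\kappa\rho$, evaluated at $g(\sqrt T\,\cdot)$.

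Write $\beta_n=\beta_{n,\ell}$. The multiplication formula for Laguerre polynomials reads
\[
\psi_{n,\ell}(\sqrt Tx)=T^{\ell/2}\sum_{j\le n}\frac{\beta_n}{\beta_j}\,\sP_{nj}\,\psi_{j,\ell}(x).
\]
Therefore, for $g=\sum g_n\psi_{n,\ell}$,
\[
\mathcal D_t(g)=\rho^{3/2}T^{\ell+3/2}\sum_j\frac{\lambda_{j,\ell}(\kappa\rho)}{\beta_j}\Big(\sum_{n\ge j}\beta_n\sP_{nj}\,g_n\Big)^2 .
\]
All coefficients of this form are nonnegative and $\Dm$ is diagonal, so \eqref{subord} gives the first claim. The negative binomial series gives $\sum_{n\ge j}\beta_n\sP_{nj}=\beta_jT^{-\ell-3/2}$. By the Cauchy--Schwarz inequality,
\[
\mathcal D_t(g)\le\rho^{3/2}\sum_j\lambda_{j,\ell}(\kappa\rho)\sum_{n\ge j}\beta_n\sP_{nj}\,g_n^2=\rho^{3/2}\sum_n\lambda_{n,\ell}[\rho]\,\beta_ng_n^2 .
\]
Inserting this in \eqref{subord} gives the second claim. The third follows from Lemma~\ref{lem:mono} and \eqref{rule} with $j=0$.
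\end{proof}

\begin{theo}\label{th:comp}
For every $\kappa\in(0,1)$ we have $\Dh\ge\nu_0\Dm$. For no $\kappa$ can the constant $\nu_0$ be increased.
\end{theo}

\begin{proof}
The inequality follows from Proposition~\ref{prop:diag} by summing over sectors. Let $g_\varepsilon$ be the indicator function of $\{r<\varepsilon\}$, normalized in $L^2$. As $\varepsilon\to0$, $\Dh(g_\varepsilon)\le\E[\sigma g_\varepsilon^2]\to\nu_0$. Since $g_\varepsilon\rightharpoonup0$ and $\mathcal K$ is compact, $\Dm(g_\varepsilon)\to1$.
\end{proof}

\begin{nb}\label{nb:point}
The ratio of the two jump kernels, computed in the proof of \cite[Proposition 3.3]{LMT}, tends to $\sqrt{2/\pi}=\nu_0/2$ for short jumps from $v=0$. So Theorem~\ref{th:comp} cannot be obtained pointwise.
\end{nb}

\subsection{The best constant for the gap}
The numbers $d_{n,\ell}$ are explicit. Let $X=1-U^2$, so that $\E X^j=j!/(3/2)_j$. By \eqref{rule}, the linear map $\phi\mapsto\nu_0^{-1}\int(\phi(1)-\rho^{3/2}\phi(\rho))\varpi(\mathrm dt)$ sends $\E(\rho U)^j$ to $\E X^j$, and $\rho\,\E(\rho U)^j$ to $\E[X^j(2-X)]$. We have
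\[
Z_0=1,\qquad Z_1=1-2\kappa U,\qquad Z_2=1-4\kappa U-2\kappa^2U+6\kappa^2U^2 .
\]
So \eqref{lrho} gives, for $\ell\le2$,
\begin{equation}\label{dexp}
d_{n,\ell}=\nu_0\big(1-\E[(1-\eta X)^nW_\ell]\big),
\end{equation}
where $W_0=1$, $W_1=1-2\kappa X$ and $W_2=1-4\kappa(1+\kappa)X+8\kappa^2X^2$.

\begin{theo}\label{th:gap}
For every $\kappa\in(0,1)$,
\[
\tfrac43\,\nu_0\,\mm\le\mh\le\tfrac43\,\bar\nu\,\mm .
\]
Since $\bar\nu\to\nu_0$ as $\kappa\to0$, the constant $\frac43$ is optimal on both sides.
\end{theo}

\begin{proof}
We have $\lambda_{0,1}=\kappa$ and $\lambda_{1,0}=\eta/2$; let $\mu_*$ be the smaller of the two. Since $\E X=\frac23$, \eqref{dexp} gives $d_{0,1}=\frac43\nu_0\lambda_{0,1}$ and $d_{1,0}=\frac43\nu_0\lambda_{1,0}$. We claim that every other $(n,\ell)\ne(0,0)$ satisfies $\lambda_{n,\ell}\ge\frac43\mu_*$.

If $2n+\ell\ge4$, then \eqref{pbounds} gives $\lambda_{n,\ell}\ge\eta-\eta^2/3\ge\frac43\cdot\frac\eta2$. Next, $\lambda_{0,3}\ge\lambda_{0,2}=\kappa(2-\kappa)\ge\frac32\mu_*$. Finally $\lambda_{1,1}=3\kappa-\frac{14}3\kappa^2+\frac83\kappa^3$, so
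\[
\lambda_{1,1}-\tfrac43\lambda_{0,1}=\tfrac\kappa3(1-2\kappa)(5-4\kappa),\qquad
\lambda_{1,1}-\tfrac43\lambda_{1,0}=\tfrac\kappa3(2\kappa-1)(4\kappa-1).
\]
The first is nonnegative for $\kappa\le\frac12$ and the second for $\kappa\ge\frac12$. This proves the claim. Hence $\mm=\mu_*$, and the lower bound follows from Proposition~\ref{prop:diag}.

For $g=x_1$ we have $\widetilde G=sa_1$, and for $g=r^2$ we have $\widetilde G=2sc\,a\cdot b$. The corresponding quotients $\Dh(g)/\Var g$ are $\frac43\bar\nu\lambda_{0,1}$ and $\frac43\bar\nu\lambda_{1,0}$, which gives the upper bound.
\end{proof}

\begin{nb}
The same proofs apply to the hard potentials $B=|q|^{\gamma-1}|q\cdot\omega|$ with $0<\gamma\le1$. Take $\varpi$ proportional to $t^{-1-\gamma/2}\dd t$. Theorems~\ref{th:comp} and~\ref{th:gap} then hold, with optimal constants, after replacing $\nu_0$ by $\E|w|^\gamma$, $\bar\nu$ by $\E|q|^\gamma$, and $\frac43$ by $1+\frac\gamma3$.
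\end{nb}

\section{Dependence of the gap on the masses}\label{sec:mass}

\subsection{A monotonicity property}
Let $\kappa'<\kappa$, $\tau^2=\kappa'/\kappa$, and $g_{b'}(x)=g(\tau x+\sqrt{1-\tau^2}\,b')$, where $b'$ is a further independent standard Gaussian vector. We have
\[
\tau(sa+cb)+\sqrt{1-\tau^2}\,b'=\sqrt{\kappa'}\,a+\sqrt{1-\kappa'}\,b'',
\]
with $b''$ standard Gaussian and independent of $a$. Hence
\begin{equation}\label{semi}
\cE_{\kappa'}(g)=\E_{b'}\,\cE_\kappa(g_{b'}).
\end{equation}

\begin{propo}\label{prop:monot}
The function $\kappa\mapsto\sqrt{1-\kappa}\,\mh/\kappa$ is nonincreasing on $(0,1)$.
\end{propo}

\begin{proof}
By Mehler's formula, $\Var_{b'}(\E_xg_{b'})\le(1-\tau^2)\Var g$. So $\E_{b'}\Var_xg_{b'}\ge\tau^2\Var g$. By \eqref{semi}, the gap of $\cE_{\kappa'}$ is at least $\tau^2$ times that of $\cE_\kappa$.
\end{proof}

\subsection{Isotropic perturbations}
In the radial sector we write $\psi_n=\psi_{n,0}$ and $\beta_n=\beta_{n,0}$. Define the shift $S$ by $S\psi_0=0$ and $S\psi_n=\psi_{n-1}$. For $0\le u<1$ let
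\[
\xi_u=\sum_nu^n\psi_n=(1-u)^{-3/2}\exp\Big(-\frac u{1-u}\,\frac{r^2}2\Big),\qquad\text{so that }S\xi_u=u\,\xi_u .
\]

\begin{propo}\label{prop:rad}
With $\Xi=1-\kappa(u+z)+(2\kappa-1)uz$,
\begin{equation}\label{gen}
\Dh(\xi_u,\xi_z)=\bar\nu\,\frac{\eta\,uz\,\sqrt\Xi}{(1-uz)^2(1-yuz)} .
\end{equation}
For every radial polynomial $g$,
\begin{equation}\label{shift}
\Dh(g)=\eta\sum_{k\ge1}y^{k-1}\,\E\big[\sigma\,(S^kg)^2\big],\qquad
\Var g=\sum_{k\ge1}y^{k-1}\mathcal B(S^kg),
\end{equation}
where $\mathcal B(h)=\eta\,\E h^2+\E[h\,(\N+2)^{-1}h]+y\,(\E h)^2$.
\end{propo}

\begin{proof}
For radial functions we may fix $\omega=(1,0,0)$. Then
\[
\Dh(\xi_u,\xi_z)=\frac2c\,\E\big[|a_1|\,\xi_u(x)\big(\xi_z(x)-\xi_z(x^\star)\big)\big],
\]
where $x^\star$ is $x$ with $sa_1+cb_1$ replaced by $-sa_1+cb_1$. Put $A=u/(1-u)$ and $A'=z/(1-z)$. The two transverse coordinates contribute $(1+A+A')^{-1}$. The integral in $\mathbf a=(a_1,b_1)$ has the form
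\[
\frac1{2\pi}\int_{\R^2}|a_1|\,e^{-\mathbf a\cdot M\mathbf a/2}\dd\mathbf a=\sqrt{\frac2\pi}\,\frac{\sqrt{M_{22}}}{\det M}.
\]
Here $M_{22}=1+c^2(A+A')$. The determinant is $1+A+A'$ for the loss term and $1+A+A'+\eta AA'$ for the gain term. After multiplication by $(1-u)(1-z)$, these three numbers become $\Xi$, $1-uz$ and $1-yuz$. So the loss term is $\E[\sigma\xi_u\xi_z]=\bar\nu\sqrt\Xi/(1-uz)^2$, and the gain term is $(1-uz)/(1-yuz)$ times it. This gives \eqref{gen}. Expanding $1/(1-yuz)$ and comparing coefficients gives the first identity in \eqref{shift}.

Since $\beta_{j+1}=\beta_j(1+\frac1{2j+2})$, for $h=\sum h_j\psi_j$ we have $\mathcal B(h)=\sum_j(\beta_{j+1}-y\beta_j)h_j^2+yh_0^2$. For $g=\sum g_n\psi_n$ and $n\ge1$, the coefficient of $g_n^2$ in $\sum_ky^{k-1}\mathcal B(S^kg)$ is therefore
\[
\sum_{k=1}^ny^{k-1}(\beta_{n-k+1}-y\beta_{n-k})+y^n=\beta_n .\qedhere
\]
\end{proof}

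We have $\Var\xi_{1/2}=(4/3)^{3/2}-1$, so \eqref{gen} gives the upper bound
\begin{equation}\label{upper}
\mh\le\frac{\Dh(\xi_{1/2})}{\Var\xi_{1/2}}=\frac{2K_0\,\eta\,\bar\nu}{(1+2\kappa)\sqrt{3-2\kappa}},\qquad K_0=\frac4{8\sqrt3-9}=0.8236\ldots
\end{equation}

For lower bounds we use two standard facts about a function $V>0$. First, if $(\N+2)\phi\ge V\phi$ for some $\phi>0$, then $\N+2\ge V$ as quadratic forms (ground-state substitution). Second, $\N+2\ge V$ is equivalent to $(\N+2)^{-1}\le1/V$.

\subsection{The case $\kappa=\frac12$}
This case includes elastic collisions of equal masses. Here $v=x$, $\eta=1$ and $y=0$.

\begin{theo}\label{th:half}
Let $\kappa=\frac12$. On all sectors of degree $\ell\ge1$ we have $\Dh(g)\ge0.828\,\nu_0\,\E g^2$, whereas
\[
0.8\,\nu_0\le\mh\le K_0\nu_0<0.824\,\nu_0 .
\]
The gap is the unique $\lambda\in(0,\nu_0)$ for which the lowest eigenvalue of
\begin{equation}\label{SL}
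-\frac{\mathrm d^2}{\mathrm dr^2}+\Big(r-\frac2r\Big)\frac{\mathrm d}{\mathrm dr}+2-\frac{\lambda}{\sigma(r)-\lambda}
\end{equation}
on radial functions in Gaussian $L^2(\R^3)$ is zero.
\end{theo}

\begin{proof}
\emph{Degrees $\ell\ge2$.} With $N=2n+\ell$, formula \eqref{pint} becomes $p_{n,\ell}=2\int_0^1\tau^{N+1}\mathbf P_\ell(\tau)\dd\tau$. Thus
\[
p_{n,2}=\frac{2(N+1)}{(N+2)(N+4)},\qquad p_{n,3}=\frac{2N}{(N+3)(N+5)},\qquad p_{n,4}=\frac{2(N^2-1)}{(N+2)(N+4)(N+6)} .
\]
The first is at most $\frac14$, and the other two are at most $\frac17$. By \eqref{pbounds},
\begin{equation}\label{highl}
\lambda_{n,2}(\tfrac12)\ge\tfrac34,\qquad \lambda_{n,\ell}(\tfrac12)\ge\tfrac67\quad(\ell\ge3).
\end{equation}
Also \eqref{dexp} gives $1-d_{n,2}/\nu_0=\frac{2n+1}{(2n+3)(2n+5)}\le\frac17$. So $d_{n,\ell}\ge\frac67\nu_0$ for all $\ell\ge2$.

\smallskip
\emph{Degree $\ell=1$.} For any $\kappa$, \eqref{forms} shows that $\cE_\kappa(e_k,e_l)=e^{(1-\kappa)k\cdot l}\Psi(sk,sl)$, with $\Psi$ independent of $\kappa$. The operator $\frac12(k\cdot\nabla_k+l\cdot\nabla_l)-\kappa\partial_\kappa$ multiplies this expression by $k\cdot l$. Since $\nabla e_k=ke_k$ and $\N e_k=k\cdot\nabla_ke_k$, Taylor expansion in $k$ and $l$ gives, for polynomials $g,h$,
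\[
\sum_{i=1}^3\cE_\kappa(\partial_ig,\partial_ih)=\tfrac12\cE_\kappa(\N g,h)+\tfrac12\cE_\kappa(g,\N h)-\kappa\,\partial_\kappa\cE_\kappa(g,h).
\]
Now $\N\xi_u=2u\partial_u\xi_u$, and $\partial_i\xi_u=-u\sum_nu^n\psi_{n,1}$ with $Y_1=x_i$. Let $H_{jn}=\Dh(\psi_{j,1},\psi_{n,1})$ at $\kappa=\frac12$, where $\Xi=1-\frac{u+z}2$ and $\partial_\kappa\eta=0$. From \eqref{gen},
\begin{align*}
\frac{3}{\sqrt2\,\nu_0}\sum_{j,n}H_{jn}u^jz^n&=\frac{2(1+uz)\sqrt\Xi}{(1-uz)^3}-\frac{uz}{2\sqrt\Xi\,(1-uz)^2}\\
&=2\,\partial_z\frac{z\sqrt\Xi}{(1-uz)^2}+\frac{z(1-u)}{2\sqrt\Xi\,(1-uz)^2}.
\end{align*}
Take the weights $\chi_j=\int_0^1u^j\sqrt{1-u}\dd u=2/(3\beta_{j,1})$. We have $H_{jn}\le0$ for $j\neq n$ by Proposition~\ref{prop:diag}, and $2g_jg_n\le\frac{\chi_j}{\chi_n}g_n^2+\frac{\chi_n}{\chi_j}g_j^2$. Hence
\begin{equation}\label{schur}
\sum_{j,n}H_{jn}g_jg_n\ge\sum_n\frac{g_n^2}{\chi_n}\sum_jH_{jn}\chi_j=\frac{\nu_0}{\sqrt2}\sum_n\big(2(n+1)I_n+J_n\big)\beta_{n,1}g_n^2 ,
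\end{equation}
where
\begin{align*}
\sum_nI_nz^n&=\int_0^1\frac{\sqrt{(1-u)\Xi}}{(1-uz)^2}\dd u=\frac1{\sqrt2}\int_0^1\frac{\sqrt\zeta\,\sqrt{1+\zeta-\zeta z}}{1-\zeta z}\dd\zeta,\\
\sum_nJ_nz^n&=\frac z2\int_0^1\frac{(1-u)^{3/2}}{\sqrt\Xi\,(1-uz)^2}\dd u=\frac z{\sqrt2}\int_0^1\frac{\zeta^{3/2}\dd\zeta}{(1-\zeta z)\sqrt{1+\zeta-\zeta z}} .
\end{align*}
We substituted $\zeta=(1-u)/(1-uz)$.

The partial sums at $t=1$ of the Taylor series of $\sqrt{1+\zeta-t}$ decrease to $\sqrt\zeta$. Those of $(1+\zeta-t)^{-1/2}$ are at least $1/\sqrt2$. So $I_n\ge\frac1{\sqrt2(n+2)}$, and $J_n\ge\frac1{2n+3}$ for $n\ge1$. For $n\ge2$ this gives
\[
2(n+1)I_n+J_n\ge\sqrt2\,\frac{n+1}{n+2}+\frac1{2n+3}>\frac{41}{35};
\]
the cases $n=2,3$ are direct, and for $n\ge4$ the first term suffices. For $n=1$,
\[
I_1=\int_0^1\frac{\zeta^{3/2}(\zeta+\frac12)}{\sqrt{2(1+\zeta)}}\dd\zeta\ge\frac{17}{70},\qquad\text{so}\quad 4I_1+J_1\ge\frac{41}{35}.
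\]
For $n=0$, concavity gives $\sqrt{(1+\zeta)/2}\ge\zeta+(1-\zeta)/\sqrt2$, so $2I_0\ge\frac45+\frac{4\sqrt2}{15}>\frac{41}{35}$. Since $41/(35\sqrt2)>0.828$, \eqref{schur} completes the proof of the first assertion.

\smallskip
\emph{Degree $\ell=0$.} By \eqref{upper}, $\mh\le K_0\nu_0$. So $\mh$ is the gap of the radial sector. With $h=Sg$, \eqref{shift} reads
\[
\Dh(g)=\E[\sigma h^2],\qquad \Var g=\E h^2+\E[h(\N+2)^{-1}h],
\]
and $h$ ranges over all radial polynomials. For $0<\lambda<\nu_0$, it follows that $\mh\ge\lambda$ if and only if $\N+2\ge\lambda/(\sigma-\lambda)$ on radial functions. The lowest eigenvalue of \eqref{SL} is continuous and strictly decreasing in $\lambda$, which gives the characterization.

Finally take $\phi=t^{3/4}$ with $t=(1+r^2/2)^{-1}$. Then $(\N+2)\phi=V\phi$, with $V=\frac12+\frac98t+\frac{21}8t^2$. By Lemma~\ref{A1}, $\sigma\ge\nu_0\sqrt{(2+t)/(3t)}$. By Lemma~\ref{A2}(ii), $V\ge\lambda/(\sigma-\lambda)$ for $\lambda=\frac45\nu_0$. Hence $\mh\ge\frac45\nu_0$.
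\end{proof}

\begin{nb}
The numerical value of the isotropic eigenvalue is about $0.819\,\nu_0$ \cite{HK}. We also note that $p_{0,4}=\frac1{16}<\frac7{96}=p_{1,4}$ at $\kappa=\frac12$. So $\lambda_{n,\ell}$ is not always nondecreasing in $n$, as is asserted in \cite[Section 3.1]{LMT}. We have not used that assertion, and the value of $\mm$ is unaffected.
\end{nb}

\subsection{Light particles}

\begin{propo}\label{prop:light}
If $\kappa\ge\frac12$, then $\mh\ge2.9\,\kappa\sqrt{1-\kappa}$. Moreover $d_{n,\ell}\ge\frac23\nu_0$ for all $n$ and all $\ell\ge1$.
\end{propo}

\begin{proof}
Let $\ell\ge2$. Lemma~\ref{lem:mono} with $\rho=1/(2\kappa)$ and \eqref{highl} give $\lambda_{n,\ell}(\kappa)\ge\frac34$. So $d_{n,\ell}\ge\frac34\nu_0>1.19$, while $2.9\,\kappa c<1.12$.

Let $\ell=1$. Bernoulli's inequality gives $1-2\kappa X\le(1-X)^{2\kappa}=U^{4\kappa}$. So \eqref{dexp} yields $d_{n,1}\ge4\kappa\nu_0/(4\kappa+1)\ge\frac23\nu_0$. The function $(4\kappa+1)c$ is maximal at $\kappa=\frac7{12}$, where it is less than $2.16$. As $4\nu_0/2.16>2.9$, we get $d_{n,1}\ge2.9\,\kappa c$.

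Let $\ell=0$. For $\phi=(2+r)^{-2}$,
\[
\frac{r\,(\N+2)\phi}{\phi}=\frac{8+6r+4r^2}{(2+r)^2}=\frac{23}{12}+\frac{(5r-2)^2}{12(2+r)^2}.
\]
Hence $(\N+2)^{-1}\le\frac{12}{23}r$. Also $(\E h)^2\le\sqrt{2/\pi}\,\E[rh^2]$ by the Cauchy--Schwarz inequality. Lemma~\ref{A1} gives $c\,\sigma\ge\sqrt{2c^2+s^2r^2}$. With Lemma~\ref{A2}(i) we obtain
\[
\mathcal B(h)\le\E\Big[\Big(\eta+\big(\tfrac{12}{23}+\sqrt{2/\pi}\,y\big)r\Big)h^2\Big]\le\frac{4c}{2.9}\,\E[\sigma h^2].
\]
By \eqref{shift}, $\Dh(g)\ge\frac{2.9\,\eta}{4c}\Var g=2.9\,\kappa c\,\Var g$.
\end{proof}

Let $\Lambda$ be the infimum of $\E[r|\nabla g|^2]/\Var g$ over nonconstant radial polynomials. It is the gap of the Fokker--Planck operator $r\partial_r^2+(3-r^2)\partial_r$, which formally governs the Lorentz limit \cite{AS}.

\begin{propo}\label{prop:lorentz}
As $\kappa\to1$, $\mh/\sqrt{1-\kappa}\to\Lambda$.
\end{propo}

\begin{proof}
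For a fixed radial polynomial $g$ we have $\widetilde G/c\to b\cdot\nabla g(a)$, so $\Dh(g)/c\to\E[r|\nabla g|^2]$. Thus $\limsup\mh/c\le\Lambda$.

For the converse, Proposition~\ref{prop:light} lets us restrict to radial $g=\sum g_n\psi_n$. Put $\bar g(a)=\E_bG=\sum\kappa^ng_n\psi_n(a)$. Gaussian integration by parts gives $\E_b[bG]=(c/s)\nabla\bar g(a)$. This function is odd in $a$, so $\Pi$ annihilates it. By Bessel's inequality $\E_b\widetilde G^2\ge(c/s)^2|\nabla\bar g|^2$, and therefore
\[
\Dh(g)\ge c\,\Lambda\sum_{n\ge1}\kappa^{2n-1}\beta_ng_n^2 .
\]
By Theorem~\ref{th:comp} we also have $\Dh(g)\ge\nu_0\sum_n\lambda_{n,0}\beta_ng_n^2$. For $n\le c^{-3/2}$ we have $\kappa^{2n-1}\ge1-2\sqrt c$. For $n>c^{-3/2}$ we have $\lambda_{n,0}\ge1-\E e^{-4\kappa\sqrt c\,U}\sim2\sqrt c$, which is much larger than $c$. Averaging the two bounds with weights $1-\delta$ and $\delta$ gives $\liminf\mh/c\ge(1-\delta)\Lambda$ for every $\delta\in(0,1)$.
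\end{proof}

We can now describe the gap on the whole range of $\kappa$.

\begin{theo}\label{th:all}
Let $R(\kappa)=\mh/(\bar\nu\mm)$.
\begin{enumerate}[(i)]
\item On $(0,\frac12]$ the function $R$ is nonincreasing, from $R(0^+)=\frac43$ to $R(\frac12)\in[1.13,1.17]$. The value $R(\frac12)$ is determined by Theorem~\ref{th:half}.
\item On $[\frac12,1)$ we have $0.9\le R\le1.17$, and $R(1^-)=\Lambda/(2\nu_0)$.
\end{enumerate}
\end{theo}

\begin{proof}
For $\kappa\le\frac12$ we have $R=c\,\mh/(\nu_0\kappa)$. So (i) follows from Proposition~\ref{prop:monot} and Theorems~\ref{th:gap} and~\ref{th:half}. For $\kappa\ge\frac12$ we have $\bar\nu\mm=2\nu_0\kappa c=\eta\bar\nu/2$. Proposition~\ref{prop:light} gives $R\ge2.9/(2\nu_0)>0.9$. Since $(1+2\kappa)\sqrt{3-2\kappa}\ge2\sqrt2$ on $[\frac12,1]$, \eqref{upper} gives $R\le\sqrt2K_0<1.17$. The limit is Proposition~\ref{prop:lorentz}.
\end{proof}

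\section{The diffusion coefficient}\label{sec:fick}

By \cite[Theorem 4.9]{LMT}, in the diffusive scaling of \eqref{evol} the density of hard spheres solves a heat equation. Its diffusivity is
\[
\Dif=\big\langle v_1\M,(-\Q)^{-1}(v_1\M)\big\rangle_{L^2(\M^{-1})}=\sup_g\frac{(\E[v_1g])^2}{\Dh(g)} .
\]

\begin{theo}\label{th:fick}
For every $\kappa\in(0,1)$,
\[
\frac{3}{4\nu_0\sqrt{1-\kappa}}\le\Dif\le\frac{\nu_0}{3\sqrt{1-\kappa}}=\frac{32}{9\pi}\cdot\frac{3}{4\nu_0\sqrt{1-\kappa}} .
\]
The function $\Gamma(\kappa)=\sqrt{1-\kappa}\,\Dif$ is nondecreasing, with $\Gamma(0^+)=3/(4\nu_0)$ and $\Gamma(1^-)=\nu_0/3$. Both constants are therefore optimal.
\end{theo}

\begin{proof}
Since $\E[a|x]=sx$, we have $\E[v_1g]=\E[a_1G]/c$. Hence
\[
\Gamma(\kappa)=\sup_g\frac{(\E[a_1G])^2}{\cE_\kappa(g)}=\sup_g\big\{2\,\E[a_1G]-\cE_\kappa(g)\big\}.
\]
The choice $g=x_1$ gives the lower bound. As $\Pi a_1=0$,
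\[
(\E[a_1G])^2=(\E[a_1\widetilde G])^2\le\E\big[a_1^2/|a|\big]\,\cE_\kappa(g)=\tfrac{\nu_0}3\,\cE_\kappa(g),
\]
which is the upper bound.

Let $\kappa'<\kappa$. By the construction leading to \eqref{semi}, the expression in braces for $(\kappa',g)$ is the average over $b'$ of the same expression for $(\kappa,g_{b'})$. So $\Gamma(\kappa')\le\Gamma(\kappa)$.

For $\kappa\le\frac12$, Theorem~\ref{th:gap} gives $\Dif\le\Var(v_1)/\mh\le3/(4\nu_0c^2)$, whence the limit at $0$. For $g=x_1/r$, both $\E[a_1G]$ and $\cE_\kappa(g)$ tend to $\nu_0/3$ as $\kappa\to1$, by dominated convergence. This gives the limit at $1$.
\end{proof}

\appendix
\section{Elementary inequalities}

\begin{lemme}\label{A1}
We have $\sigma(v)\ge\sqrt{2+|v|^2}$ and $\sigma(v)\ge\nu_0\sqrt{1+|v|^2/3}$.
\end{lemme}

\begin{proof}
The function $\sqrt t\,\sigma(v/\sqrt t)$ solves the heat equation $\partial_t=\frac12\Delta$. So, as a function of $\varrho=|v|$, $\sigma$ satisfies $\mathsf T\sigma:=\sigma''+(2/\varrho+\varrho)\sigma'-\sigma=0$. For $f_A=\sqrt{A+\varrho^2}$ we have $\mathsf Tf_A=Af_A^{-3}+(2-A)f_A^{-1}$. This is positive for $A=2$ and nonpositive for $A=3$. Moreover
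\[
\big(\varrho^2e^{\varrho^2/2}f_A^2\,(\sigma/f_A)'\big)'=-\varrho^2e^{\varrho^2/2}\,\sigma\,\mathsf Tf_A .
\]
Hence $\sigma/f_2$ decreases to its limit $1$ at infinity, and $\sigma/f_3$ increases from its value $\nu_0/\sqrt3$ at the origin.
\end{proof}

\begin{lemme}\label{A2}
\begin{enumerate}[(i)]
\item For $\frac12\le\kappa<1$ and $r\ge0$,
\[
\eta+\big(\tfrac{12}{23}+\sqrt{2/\pi}\,y\big)r\le\tfrac4{2.9}\sqrt{2c^2+s^2r^2}.
\]
\item For $0<t\le1$ and $V=\frac12+\frac98t+\frac{21}8t^2$, we have $\sqrt{(2+t)/(3t)}\;V\ge\frac45(V+1)$.
\end{enumerate}
\end{lemme}

\begin{proof}
(i) We have $\frac{12}{23}<0.522$, $\sqrt{2/\pi}<0.8$ and $(4/2.9)^2>1.9$. By the Cauchy--Schwarz inequality it suffices to show that
\[
8\kappa^2(1-\kappa)+(0.522+0.8y)^2/\kappa\le1.9 .
\]
Put $t=2\kappa-1\in[0,1]$ and multiply by $1+t$. The difference of the two sides becomes
\[
0.355032-0.1t-1.6704t^2+2t^3-0.28t^4\ \ge\ 0.255-1.68t^2+1.72t^3 .
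\]
The minimum of the right side on $t\ge0$ is $0.255-\frac{4\cdot1.68^3}{27\cdot1.72^2}>0.01$.

(ii) After squaring, the claim is $25(2+t)(4+9t+21t^2)^2\ge48t(12+9t+21t^2)^2$. The difference of the two sides is
\begin{multline*}
800-2912t+3882t^2-2955t^3+13356t^4-10143t^5\\
\ge(800-2912t+2700t^2)+t^2(1182-2955t+3213t^2).
\end{multline*}
Both quadratics have negative discriminant.
\end{proof}

\end{document}
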